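# The extended hybrid high-order method without flux regularity: cracks, local enrichment and *hp*-optimal error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yemm's extended hybrid high-order (XHHO) method requires enrichment functions with square-integrable normal derivatives on mesh faces, which excludes cracks. We remove this hypothesis entirely, in every dimension and for enrichment chosen cell by cell. We prove a best-approximation estimate whose constant is independent of the enrichment, of the polynomial degree $k$, and of the size and number of faces. With a rescaled stabilisation it gives rates that are optimal in both $h$ and $k$ on polytopal meshes. We also prove optimal $L^2$ rates on slit polygons, exponential convergence in $k$, and optimal rates at three-dimensional crack fronts.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded polytopal domain, possibly with cracks. Given $f\in L^2(\Omega)$, let $u\in H^1_0(\Omega)$ solve $-\Delta u=f$.

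The XHHO method [Y] adds a finite-dimensional space $W_T$ to the polynomials $\mathbb P^{k+1}(T)$ on each cell $T$. It assumes that every $\psi\in W_T$ satisfies

- (A1) $\psi\in H^1(T)$;
- (A2) $\Delta\psi\in L^2(T)$;
- (A3) $\nabla\psi\cdot n\in L^2(F)$ on every face $F$ of $T$.

The main theorem of [Y] states that if $(u-u_r)|_T\in W_T$ on every cell, then the energy error is at most
$$C(\Omega,k,\varrho)\,h^{k+1}|u_r|_{H^{k+2}(\mathcal T)},\tag{1}$$
where $\varrho$ is the mesh regularity parameter. The crack singularity $r^{1/2}\sin(\theta/2)$ violates (A3), and [Y] leaves that case open. It also leaves convergence in $k$ unproved and contains no $L^2$ estimate.

### Best previous results

For enriched polytopal methods, the other closest results I know are these.

- Artioli and Mascotto [AM] analyse a locally enriched nonconforming virtual element method in two dimensions. Their stability proof assumes an inverse inequality for the enriched spaces and does not cover slit singularities.
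- Droniou, Manzini and Yemm [DMY] prove the analogue of (1) for a two-dimensional conforming virtual element method, including cracks. The enrichment must lie in $H^1(\Omega)\cap C^0(\overline\Omega)$, and the constants depend on $k$. They leave local enrichment and the three-dimensional construction open.
- The recent preprint [WG] takes a different route and adds conforming enrichment functions to weak Galerkin spaces.

For HHO without enrichment, the $hp$ estimate of Aghili, Di Pietro and Ruffini [ADR] loses one power of $k$ on polytopal meshes. That of Dong and Ern [DE], which also treats mixed boundary conditions, loses half a power on simplicial meshes. Fully optimal estimates are known for some discontinuous Galerkin methods on standard meshes with homogeneous Dirichlet data [SW].

### What is new

We define a scheme under (A1) and (A2) alone. When (A3) holds and the weights of [Y] are used, it is exactly the scheme of [Y].

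1. **Best approximation (Theorem 4).** The energy error is bounded by a cellwise best-approximation error, with a constant depending only on $d$ and $\varrho$. In particular, (1) holds without (A3). Under a mild grading condition, a second bound holds that is finite for every $f\in L^2(\Omega)$.
2. **Optimal $hp$ rates (Corollary 5).** With the stabilisation length $h_T$ replaced by $h_T/(k+1)$, and a small modification on nonconvex cells, the energy error is at most
$$C(d,\varrho,s)\Big(\frac h{k+1}\Big)^{s}|u_r|_{H^{s+1}(\mathcal T)},\qquad s=1,\dots,k+1 .$$
For the Dirichlet problem this improves the rates of [ADR, DE] even when $W_T=\{0\}$.
3. **Optimal $L^2$ rates (Theorem 7, Corollary 8)** on nonconvex and slit polygons.
4. **Exponential convergence (Theorem 9).** On any polygon with analytic $f$, the error is $O(e^{-bn_{\rm dof}})$, where $n_{\rm dof}$ is the number of globally coupled unknowns.
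5. **Crack fronts (Corollary 10).** The rate $h^{k+1}$ holds in three dimensions when the intensity of the singularity is an unknown function along the front.

The main idea is to treat each face unknown as a linear functional on a space of distributions, and to stabilise only its square-integrable part. The natural interpolant then involves divergent integrals. A capacity argument shows that a commuting interpolant nevertheless exists.

Viewing face unknowns as functionals is familiar from nonconforming virtual elements [AM, BMPP]. Our error equation develops that of [Y]. Comparison with a conforming function, used for the second bound, follows ideas in [Gu, EZ]. We assume exact integration and meshes fitted to the cracks, and we do not study conditioning.

## 2. The scheme

We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the $L^2(X)$ product and norm, omitting $X=\Omega$. The operators $\nabla_h$ and $\Delta_h$ act cell by cell.

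### 2.1 Meshes and normal derivatives

The cells $T\in\mathcal T$ are disjoint, connected, open polytopes in $\Omega$ whose closures cover $\overline\Omega$. They have diameters $h_T$, and $h=\max h_T$.

The faces are disjoint, relatively open $(d-1)$-polytopes. The boundary $\partial T$ is the union of the closures of the faces in a set $\mathcal F_T$. Near each point of such a face, $T$ coincides with a half-space. Let $\mathcal T_F$ be the set of cells having $F$ as a face.

Each face is of one of two kinds. An interior face, $F\in\mathcal F^i$, lies in $\Omega$ and has two cells. A boundary face lies in $\partial\Omega$; faces on cracks are of this kind. The closures of the boundary faces cover $\partial\Omega$.

Put $\Gamma=\bigcup_F(\overline F\setminus F)$. This is a finite union of polytopes of dimension at most $d-2$.

**Lemma 1.** $C_c^\infty(\Omega\setminus\Gamma)$ is dense in $H_0^1(\Omega)$. Restrictions of functions in $C_c^\infty(\mathbb R^d\setminus\Gamma)$ are dense in $H^1(T)$.

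*Proof.* This is the classical fact that $\Gamma$ has zero capacity. Let $\delta=\operatorname{dist}(\cdot,\Gamma)$, and let $\eta_\varepsilon$ be $\log(\delta/\varepsilon^2)/\log(1/\varepsilon)$ truncated to $[0,1]$. Since $|\{\delta<t\}|=O(t^2)$, a dyadic decomposition gives $\|\nabla\eta_\varepsilon\|^2_{\mathbb R^d}=O(1/\log(1/\varepsilon))$. Hence $\eta_\varepsilon v\to v$ in $H^1$ for every bounded $v\in H^1$.

For the first claim, apply this to $v\in C_c^\infty(\Omega)$ and mollify. For the second, bounded functions are dense by truncation. Away from $\Gamma$ the cell is locally a ball or a half-ball, so a partition of unity, reflection and mollification finish the proof. ∎

Let $H_\Delta(T)=\{w\in H^1(T):\Delta w\in L^2(T)\}$. For $w\in H_\Delta(T)$ and $F\in\mathcal F_T$, define the distribution $\partial_{TF}w\in\mathcal D'(F)$ by
$$\langle\partial_{TF}w,\varphi\rangle=(\nabla w,\nabla\phi)_T+(\Delta w,\phi)_T,\qquad\varphi\in C_c^\infty(F).$$
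Here $\phi$ is any smooth extension of $\varphi$ that vanishes near $\partial T\setminus F$. Two such extensions differ by an element of $H_0^1(T)$, so the choice does not matter. For $w\in H^2(T)$ this is the usual outward normal derivative.

A partition of unity gives
$$(\nabla w,\nabla\phi)_T+(\Delta w,\phi)_T=\sum_{F\in\mathcal F_T}\langle\partial_{TF}w,\phi\rangle\qquad\forall\phi\in C_c^\infty(\mathbb R^d\setminus\Gamma).\tag{2}$$
If every $\partial_{TF}w$ lies in $L^2(F)$, then Lemma 1 extends (2) to all $\phi\in H^1(T)$.

For $y\in\prod_TH_\Delta(T)$ and $F\in\mathcal F^i$, define the flux jump $J_Fy=\sum_{T\in\mathcal T_F}\partial_{TF}y$. It vanishes if $y\in H^1(\Omega)$ and $\Delta y\in L^2(\Omega)$. If every $J_Fy$ lies in $L^2(F)$, then summing (2) and using Lemma 1 gives
$$(\nabla_hy,\nabla\phi)+(\Delta_hy,\phi)=\sum_{F\in\mathcal F^i}(J_Fy,\phi)_F\qquad\forall\phi\in H_0^1(\Omega).\tag{3}$$

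### 2.2 Unknowns and reconstruction

Fix $k\ge0$ and **arbitrary** finite-dimensional spaces $W_T\subset H_\Delta(T)$. No compatibility between cells is required. Set
$$V_T=\mathbb P^{k+1}(T)+W_T,\qquad \Lambda_F=\mathbb P^k(F)+\sum_{T\in\mathcal T_F}\partial_{TF}W_T\subset\mathcal D'(F),\qquad\Lambda_F^\circ=\Lambda_F\cap L^2(F).$$
Let $Q_T\subset L^2(T)$ be any finite-dimensional space containing $\mathbb P^k(T)+\Delta W_T$. The choice in [Y] is the smallest one.

Let $\pi_T$ and $\pi_F$ be the $L^2$ projectors onto $Q_T$ and $\Lambda_F^\circ$. Let $\Pi_T:H^1(T)\to V_T$ be the elliptic projector: $\nabla(\phi-\Pi_T\phi)$ is orthogonal to $\nabla V_T$, and $\phi-\Pi_T\phi$ has mean zero.

The discrete space $U$ consists of all families $v=((v_T)_T,(v_F)_F)$ with
$$v_T\in Q_T,\qquad v_F\in\Lambda_F^*\ \text{(the dual space)},\qquad v_F=0\text{ on boundary faces}.$$
Define $v_F^\circ\in\Lambda_F^\circ$ by $(v_F^\circ,\lambda)_F=v_F(\lambda)$ for all $\lambda\in\Lambda_F^\circ$. We write $v_{\mathcal T}$ and $v^\circ$ for the piecewise functions with values $v_T$ and $v_F^\circ$.

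The reconstruction $p_Tv\in V_T$ has the same mean as $v_T$ and satisfies
$$(\nabla p_Tv,\nabla w)_T=-(v_T,\Delta w)_T+\sum_{F\in\mathcal F_T}v_F(\partial_{TF}w)\qquad\forall w\in V_T.\tag{4}$$
We denote the cellwise operators by $p$, $\pi$ and $\Pi$.

To evaluate (4), one extends a basis of $\Lambda_F^\circ$ to a basis of $\Lambda_F$ and expands $\partial_{TF}w$ in it. The unknowns are the values of $v_F$ on that basis. No divergent integral occurs.

### 2.3 Stabilisation

Given a length $\ell_T>0$ and $z\in H^1(T)$, put
$$D_T(v,z)^2=\ell_T^{-2}\|v_T-\pi_Tz\|_T^2+\ell_T^{-1}\sum_{F\in\mathcal F_T}\|v_F^\circ-\pi_Fz\|_F^2 .$$
We use two stabilisations:
$$\text{plain:}\quad s_T(v,v)=D_T(v,p_Tv)^2,$$
$$\text{relaxed:}\quad s_T(v,v)=\min_{z\in V_T}\big\{\|\nabla(z-p_Tv)\|_T^2+D_T(v,z)^2\big\}.$$
The minimiser solves a positive definite local system and is linear in $v$. Thus both expressions define symmetric positive semidefinite bilinear forms.

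All results hold in each of the following two settings.

- **(H)** $\ell_T=h_T$ and the stabilisation is plain. Cells are connected by star-shaped sets with parameter $\varrho$ [DD, Definition 1.41], as in [Y].
- **(HP)** $\ell_T=h_T/(k+1)$ and the stabilisation is relaxed. Each cell is star-shaped with respect to a ball of radius $\varrho h_T$. On convex cells the plain stabilisation may be used instead.

Put $\ell=\max\ell_T$ and $s_h=\sum_Ts_T$. The scheme is: find $u_h\in U$ such that
$$a_h(u_h,v):=(\nabla_hpu_h,\nabla_hpv)+s_h(u_h,v)=(f,v_{\mathcal T})\qquad\forall v\in U.\tag{5}$$
We write $\|v\|_a^2=a_h(v,v)$. The cell unknowns can be eliminated locally, as usual.

Under (A3) we have $\Lambda_F=\Lambda_F^\circ$, and $v_F$ can be identified with $v_F^\circ$. Setting (H) with the smallest $Q_T$ is then the scheme of [Y] with the stabilisation of [Y, §4].

### 2.4 Two standard inequalities

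Unless stated otherwise, $\lesssim$ hides a constant depending only on $d$ and $\varrho$. In both settings,
$$\ell_T\|z\|_{\partial T}^2\lesssim\|z\|_T^2+\ell_T^2\|\nabla z\|_T^2\qquad\forall z\in H^1(T).\tag{6}$$
Moreover, let $n\in\{k,k+1\}$, $1\le m\le n+1$ and $z\in H^m(T)$. Then some $q\in\mathbb P^n(T)$ satisfies
$$\sum_{j=0}^m\ell_T^j|z-q|_{H^j(T)}\le C(d,\varrho,m)\,\ell_T^m|z|_{H^m(T)}.\tag{7}$$

In (H), these are the trace and Bramble–Hilbert inequalities of [DY] and [DD, Chapter 1], with $q$ of degree $m-1$.

In (HP), (6) follows from the divergence theorem applied to $z^2(x-x_T)$, where $x_T$ is the centre of the ball. Inequality (7) is the Babuška–Suri estimate [BS], whose proof works in any dimension. One scales $T$ into $[-\frac12,\frac12]^d$, subtracts the Bramble–Hilbert polynomial, and applies Stein's extension, which is uniformly bounded for these cells. One then substitutes $x_i=\cos t_i$ and truncates the cosine series at total degree $n$.

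Define
$$\|z\|_{*,T}^2=\|\nabla z\|_T^2+\ell_T^{-2}\|z\|_T^2+\ell_T^{-1}\|z\|_{\partial T}^2 .$$
Then (6) and (7) with $m=1$ give
$$\min_{q\in\mathbb P^k(T)}\|z-q\|_{*,T}\lesssim\|\nabla z\|_T.\tag{8}$$
No inverse inequality is used in this paper.

## 3. Interpolation and stability

Without (A3), the pairing $\langle\lambda,\phi\rangle$ of $\lambda\in\Lambda_F$ with $\phi\in H_0^1(\Omega)$ need not exist. The next lemma replaces it.

**Lemma 2.** For every $\phi\in H_0^1(\Omega)$ there is $I\phi\in U$ such that, for all cells and faces,
$$(I\phi)_T=\pi_T\phi,\qquad(I\phi)_F^\circ=\pi_F\phi,\qquad p_TI\phi=\Pi_T\phi.$$

*Proof.* Let $X=\prod_TQ_T\times\prod_F\Lambda_F^\circ\times\prod_TV_T$. Define linear maps $R:U\to X$ and $P:H_0^1(\Omega)\to X$ by
$$Rv=(v_{\mathcal T},v^\circ,pv),\qquad P\phi=(\pi\phi,(\pi_F\phi)_F,\Pi\phi).$$
The map $P$ is continuous.

Suppose first that $\phi\in C_c^\infty(\Omega\setminus\Gamma)$. Then $\phi|_F\in C_c^\infty(F)$, and $\phi$ vanishes on boundary faces. So $v_T=\pi_T\phi$ and $v_F(\lambda)=\langle\lambda,\phi\rangle$ define an element $v\in U$. Since $Q_T$ contains $\Delta V_T$ and the constants, comparing (2) with (4) gives $Rv=P\phi$.

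The space $RU$ is finite-dimensional, hence closed. By Lemma 1, $P\phi\in RU$ for every $\phi\in H_0^1(\Omega)$. ∎

For $v\in U$ and $z\in\prod_TH^1(T)$, define
$$N(v,z)^2=\sum_T\Big(\|\nabla z\|_T^2+\ell_T^{-2}\|v_T-z\|_T^2+\ell_T^{-1}\|v^\circ-z|_T\|_{\partial T}^2\Big).$$

**Lemma 3.**

(i) For every $v\in U$ there is $z\in\prod_TV_T$ with $N(v,z)\lesssim\|v\|_a$.

(ii) For every $\phi\in H_0^1(\Omega)$, we have $s_T(I\phi,I\phi)\lesssim\|\nabla(\phi-\Pi_T\phi)\|_T^2$.

*Proof.* (i) On each cell, take $z=p_Tv$ for the plain form and the minimiser for the relaxed form. Then
$$\|\nabla z\|_T^2+D_T(v,z)^2\le2\big(\|\nabla p_Tv\|_T^2+s_T(v,v)\big).$$
The spaces $Q_T$ and $\Lambda_F^\circ$ contain the polynomials of degree $k$. Hence (8) gives
$$\ell_T^{-2}\|z-\pi_Tz\|_T^2+\ell_T^{-1}\sum_{F\in\mathcal F_T}\|z-\pi_Fz\|_F^2\lesssim\|\nabla z\|_T^2.$$
The triangle inequality proves (i).

(ii) Put $e=\phi-\Pi_T\phi$. Lemma 2 gives $D_T(I\phi,z)\le\|\phi-z\|_{*,T}$ for every $z$.

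For the relaxed form, use (8) to choose $q\in\mathbb P^k(T)$ with $\|e-q\|_{*,T}\lesssim\|\nabla e\|_T$. Taking $z=\Pi_T\phi+q$ gives
$$s_T(I\phi,I\phi)\le\|\nabla q\|_T^2+\|e-q\|_{*,T}^2\lesssim\|\nabla e\|_T^2 .$$

For the plain form, by (6) it suffices to show $\|e\|_T\lesssim\ell_T\|\nabla e\|_T$. In (H) this is Poincaré's inequality. In (HP) the cell is convex, so the solution $\xi$ of $-\Delta\xi=e$ with homogeneous Neumann data satisfies $|\xi|_{H^2(T)}\le\|e\|_T$ [G1, §§3.1–3.2]. Choose $q\in\mathbb P^{k+1}(T)$ approximating $\xi$ as in (7) with $m=2$. Then
$$\|e\|_T^2=(\nabla e,\nabla(\xi-q))_T\lesssim\ell_T\|\nabla e\|_T\|e\|_T.\qquad∎$$

**Solvability.** Suppose $\|v\|_a=0$. By Lemma 3(i), on each cell $v_T$ and all the $v_F^\circ$ equal a single constant. Every cell is linked to a boundary face through interior faces, so these constants vanish. Then $pv=0$ as well, and so $Rv=0$. Conversely, $a_h$ depends on its arguments only through $R$.

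Thus $\ker a_h=\ker R$, and the load vanishes on this kernel. It follows that **(5) has a solution, and its cell values, regular face values and reconstruction are unique.** Restricting (5) to any complement of $\ker R$ gives a positive definite system.

**Example.** At a planar crack tip, enrich the surrounding Lipschitz cells by $S=r^{1/2}\sin(\theta/2)$. A face issuing from the tip carries at most one unstabilised unknown, $m_F=v_F(r^{-1}\partial_\theta S)$. If $Rv=0$, then (4) with $w=S$ forces the two values $m_F$ of each tip cell to agree. Since $m_F=0$ on the crack, they all vanish. In this case no unknown needs to be removed.

## 4. The main theorem

As in [Y], we measure the error by
$$\mathcal E=\|u_h-Iu\|_a+\|\nabla_h(u-pu_h)\|.$$
It does not depend on the choices of $u_h$ and $Iu$.

Define two best-approximation errors:
$$\mathcal A(u)^2=\sum_T\inf_{w\in V_T}\Big\{\|\nabla(u-w)\|_T^2+\ell_T^2\|\Delta(u-w)\|_T^2+\ell_T\sum_{F\in\mathcal F_T}\|\partial_{TF}(u-w)\|_F^2\Big\},$$
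$$\mathcal B(u)^2=\inf_{w\in\prod V_T}\Big\{\sum_T\big(\|\nabla(u-w)\|_T^2+\ell_T^2\|\Delta(u-w)\|_T^2\big)+\sum_{F\in\mathcal F^i}\ell_F\|J_Fw\|_F^2\Big\}.$$
Here $\ell_F=\min_{T\in\mathcal T_F}\ell_T$, and a distribution outside $L^2(F)$ has norm $+\infty$. Since $J_Fu=0$, we have $\mathcal B(u)\le\sqrt2\,\mathcal A(u)$. Taking $w=0$ shows that $\mathcal B(u)$ is always finite.

Call the mesh *$G$-graded* if
$$h_T\le G\big(h_{T'}+\operatorname{dist}(T,T')\big)\qquad\text{for all cells }T,T'.$$
This allows local refinement and places no restriction on the faces.

**Theorem 4.** In either setting, for all $k\ge0$ and all finite-dimensional spaces $W_T\subset H_\Delta(T)$:

(a) $\mathcal E\le C(d,\varrho)\,\mathcal A(u)$.

(b) If the mesh is $G$-graded, then $\mathcal E\le C(d,\varrho,G,\Omega)\,\mathcal B(u)$.

*Proof.* Take $w\in\prod V_T$ with $J_Fw\in L^2(F)$ on all interior faces. Every $w$ giving a finite value in either infimum has this property. Put $y=u-w$, so that $J_Fy=-J_Fw$.

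The key point is that $J_Fw\in\Lambda_F\cap L^2(F)=\Lambda_F^\circ$. Hence the unstabilised unknowns cancel when (4) is summed over the cells:
$$(\nabla_hw,\nabla_hpv)=-(\Delta_hw,v_{\mathcal T})+\sum_{F\in\mathcal F^i}(J_Fw,v_F^\circ)_F\qquad\forall v\in U.$$
Lemma 2 gives $(\nabla_hpIu,\nabla_hpv)=(\nabla u,\nabla_hpv)$. Combining these identities with (5) and $f=-\Delta u$, we obtain
$$a_h(u_h-Iu,v)=L(v)-(\nabla_hy,\nabla_hpv)-s_h(Iu,v),\tag{9}$$
where
$$L(v)=-(\Delta_hy,v_{\mathcal T})+\sum_{F\in\mathcal F^i}(J_Fy,v_F^\circ)_F .$$
We have $\|\nabla_h(u-\Pi u)\|\le\|\nabla_hy\|$. By Lemma 3(ii) and Cauchy–Schwarz, the last two terms of (9) are therefore $\lesssim\|\nabla_hy\|\,\|v\|_a$ in absolute value. It remains to bound $L(v)$.

(a) Assume that every $\partial_{TF}y$ lies in $L^2(F)$, and take $z$ from Lemma 3(i). Apply (2) to $y$ and $z$ on each cell. Since $v^\circ=0$ on boundary faces,
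$$L(v)=\sum_T\Big[(\nabla y,\nabla z)_T-(\Delta y,v_T-z)_T+\sum_{F\in\mathcal F_T}(\partial_{TF}y,\,v_F^\circ-z|_T)_F\Big].$$
Hence
$$|L(v)|\le\Big(\sum_T\Big[\|\nabla y\|_T^2+\ell_T^2\|\Delta y\|_T^2+\ell_T\sum_{F\in\mathcal F_T}\|\partial_{TF}y\|_F^2\Big]\Big)^{1/2}N(v,z),$$
and $N(v,z)\lesssim\|v\|_a$.

(b) Lemma 3(i) and Lemma 6 below give $\phi\in H_0^1(\Omega)$ with $N(v,\phi)\le C\|v\|_a$. By (3),
$$L(v)=(\nabla_hy,\nabla\phi)-(\Delta_hy,v_{\mathcal T}-\phi)+\sum_{F\in\mathcal F^i}(J_Fy,v_F^\circ-\phi)_F.$$
Hence
$$|L(v)|\le\Big(\sum_T\big[\|\nabla y\|_T^2+\ell_T^2\|\Delta y\|_T^2\big]+\sum_{F\in\mathcal F^i}\ell_F\|J_Fw\|_F^2\Big)^{1/2}N(v,\phi).$$

In both cases, take $v=u_h-Iu$ in (9) and then the infimum over $w$. This bounds $\|u_h-Iu\|_a$. Finally,
$$\|\nabla_h(u-pu_h)\|\le\|\nabla_h(u-\Pi u)\|+\|u_h-Iu\|_a,$$
and the first term on the right is at most $\min(\mathcal A(u),\mathcal B(u))$. ∎

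**Corollary 5.**

(i) Let $1\le s\le k+1$ be an integer. Suppose $u_r\in H^{s+1}(\mathcal T)$ and $(u-u_r)|_T\in W_T$ for all $T$. Then
$$\mathcal E+\mathcal A(u)\le C(d,\varrho,s)\Big(\sum_T\ell_T^{2s}|u_r|_{H^{s+1}(T)}^2\Big)^{1/2}.$$

(ii) Let the mesh be $G$-graded and $0\le s\le1$. If $u$ has an extension $\tilde u\in H^{1+s}(\mathbb R^d)$, then for any enrichment
$$\mathcal E\le C(d,\varrho,G,\Omega)\big(\ell^s\|\tilde u\|_{H^{1+s}(\mathbb R^d)}+\ell\|f\|\big).$$

*Proof.* (i) Take $w=u-u_r+q$, where $q\in\mathbb P^{k+1}(T)$ approximates $u_r$ as in (7) with $m=s+1$. Then $u-w=u_r-q$. The cell terms of $\mathcal A(u)$ are bounded by (7). For the face terms, first apply (6) to $\nabla(u_r-q)$.

(ii) Let $g$ be the mollification of $\tilde u$ at scale $\ell$. Plancherel's theorem gives
$$\|\nabla(u-g)\|+\ell|g|_{H^2(\Omega)}\lesssim\ell^s\|\tilde u\|_{H^{1+s}(\mathbb R^d)}.$$
Let $w$ approximate $g$ cellwise as in (7) with $m=2$ and $n=k+1$. Since $J_Fw=J_F(w-g)$, inequalities (6) and (7) give
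$$\mathcal B(u)\lesssim\|\nabla(u-g)\|+\ell|g|_{H^2(\Omega)}+\ell\|f\|.\qquad∎$$

In setting (H), part (i) with $s=k+1$ is estimate (1) with hypothesis (A3) deleted. In setting (HP), both parts give the optimal rate $(h/(k+1))^s$.

**Remark (inhomogeneous data).** Suppose $-\Delta u=f$ and $u-u_D\in H_0^1(\Omega)$ for a given $u_D\in H^1(\mathbb R^d)$. The form $a_h$ is defined on the space $X$ of Lemma 2, and the formula for $P$ also applies to $u_D$ and $u$. We may therefore seek the discrete solution in $Pu_D+RU$. By Lemma 2 this affine space contains $Pu$. Theorem 4 and Corollary 5 then hold with the same proofs, with $Pu$ in place of $Iu$. Under (A3) this is the usual prescription $u_F=\pi_Fu_D$ on boundary faces.

## 5. A conforming comparison function

The following lemma completes the proof of Theorem 4(b). It averages at the scale $\ell_T$ and uses no submesh, so its constant is independent of $k$ and of the faces.

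**Lemma 6.** Let the mesh be $G$-graded. For every $v\in U$ and $z\in\prod_TH^1(T)$, there is $\phi\in H_0^1(\Omega)$ with
$$N(v,\phi)\le C(d,\varrho,G,\Omega)\,N(v,z).$$

*Proof.* In this proof, $\lesssim$ may also depend on $G$ and $\Omega$. Write $N=N(v,z)$.

*Step 1: a covering.* Put
$$r(x)=\tfrac1{20}\min_T\big(\ell_T+\operatorname{dist}(x,T)\big).$$
This function is $\frac1{20}$-Lipschitz. Grading gives $\ell_T/G\le20r\le\ell_T$ on $\overline T$.

Choose a maximal family of points $x_i\in\overline\Omega$ such that the balls $B(x_i,r_i/5)$, with $r_i=r(x_i)$, are disjoint. Put $B_i=B(x_i,r_i)$. Maximality and the Lipschitz bound imply the following.

- The balls $\frac12B_i$ cover $\overline\Omega$.
- On $10B_i$ we have $r_i/2\le r\le3r_i/2$. So the balls $10B_i$ have bounded overlap, and $\ell_T\simeq r_i$ for every cell meeting $10B_i$.
- If $B_j$ meets $2B_i$, then $r_j\simeq r_i$ and $B_j\subset5B_i$.

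Choose Lipschitz functions $0\le\chi_i\le1$, compactly supported in $B_i$, with $|\nabla\chi_i|\lesssim r_i^{-1}$ and $\sum_i\chi_i=1$ on $\overline\Omega$.

Apply (6) on each cell to a cutoff that equals $1$ on $5B_i$ and is supported in $10B_i$. Summing gives
$$\sum_T|\partial T\cap5B_i|\lesssim r_i^{d-1}.\tag{10}$$

*Step 2: averaging.* Define
$$\mu_i=\sum_T\Big(\|\nabla z\|_{T\cap5B_i}^2+\ell_T^{-1}\|v^\circ-z|_T\|_{\partial T\cap5B_i}^2\Big).$$
Bounded overlap gives $\sum_i\mu_i\lesssim N^2$.

Extend $z$ by zero to a function in $BV(\mathbb R^d)$. Since $v^\circ$ is single-valued and vanishes on $\partial\Omega$, the jump of $z$ across any face $F$ is at most $\sum_{T\in\mathcal T_F}|v^\circ-z|_T|$. Cauchy–Schwarz and (10) then bound the total variation:
$$|Dz|(5B_i)\lesssim r_i^{d/2}\mu_i^{1/2}.$$

Let $c_i$ be the mean of $z$ on $B_i$. The Poincaré inequality in $BV$ gives
$$\|z-c_i\|_{L^1(5B_i)}\lesssim r_i^{1+d/2}\mu_i^{1/2}.$$
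Hence $|c_j-c_i|\lesssim r_i^{1-d/2}\mu_i^{1/2}$ whenever $B_j$ meets $2B_i$. The function $\phi_0=\sum_jc_j\chi_j$ therefore satisfies
$$|\phi_0-c_i|+r_i|\nabla\phi_0|\lesssim r_i^{1-d/2}\mu_i^{1/2}\quad\text{on }2B_i\cap\Omega.\tag{11}$$
Let $g=z-\phi_0$ in $\Omega$ and $g=0$ outside. We conclude that
$$\|\nabla_hg\|\lesssim N,\qquad\|g\|_{L^1(B_i)}^2\lesssim r_i^{d+2}\mu_i.\tag{12}$$

*Step 3: from $L^1$ to $L^2$.* Put $y=\chi_ig$ and $t=2d/(d-1)$. Apply the Sobolev inequality in $BV(\mathbb R^d)$ to $y^2$, and then use (6):
$$\|y\|_{L^t}^2\lesssim\sum_T\big(\|y\|_T\|\nabla y\|_T+\|y\|_{\partial T}^2\big)\lesssim r_i^{-1}\big(\|y\|^2+r_i^2\|\nabla_hy\|^2\big).$$
For every $\varepsilon>0$, the inequalities of Hölder and Young give
$$\|y\|^2\le\big(r_i^{-d}\|y\|_{L^1}^2\big)^{\frac1{d+1}}\big(r_i\|y\|_{L^t}^2\big)^{\frac d{d+1}}\le C_\varepsilon r_i^{-d}\|y\|_{L^1}^2+\varepsilon r_i\|y\|_{L^t}^2.$$
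With (12), this yields
$$r_i^{-2}\|\chi_ig\|^2\lesssim C_\varepsilon\mu_i+\varepsilon\big(r_i^{-2}\|g\|_{B_i}^2+\|\nabla_hg\|_{B_i\cap\Omega}^2\big).$$
Now $\|g/r\|^2\lesssim\sum_ir_i^{-2}\|\chi_ig\|^2$. Sum over $i$ and fix $\varepsilon$ small enough to absorb the term $\varepsilon\|g/r\|^2$. We obtain $\|g/r\|\lesssim N$. By (6) and (12), $\sum_T\|g\|_{*,T}^2\lesssim N^2$. Therefore $N(v,\phi_0)\lesssim N$.

*Step 4: the boundary condition.* Let $\mathcal I$ be the set of indices $i$ for which $B_i$ meets $\partial\Omega$. Since $\partial\Omega$ is a fixed finite union of closed $(d-1)$-polytopes, $|\partial\Omega\cap2B_i|\gtrsim r_i^{d-1}$ for $i\in\mathcal I$.

The bound on $|\phi_0-c_i|$ in (11) extends to $\partial\Omega\cap2B_i$ by continuity. Integrate it there and use $v^\circ=0$ on $\partial\Omega$:
$$\sum_{i\in\mathcal I}r_i^{d-2}c_i^2\lesssim\sum_i\mu_i+\int_{\partial\Omega}r^{-1}\phi_0^2\lesssim N^2+N(v,\phi_0)^2\lesssim N^2.$$
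Set $\phi=\sum_{i\notin\mathcal I}c_i\chi_i\in H_0^1(\Omega)$. By bounded overlap and (10),
$$\sum_T\|\phi-\phi_0\|_{*,T}^2\lesssim\sum_{i\in\mathcal I}r_i^{d-2}c_i^2\lesssim N^2.$$
The triangle inequality finishes the proof. ∎

## 6. The $L^2$ error

Let $\mathcal M=\mathcal A$; on a $G$-graded mesh one may instead take $\mathcal M=\mathcal B$. For $g\in L^2(\Omega)$, let $\zeta_g\in H_0^1(\Omega)$ solve $-\Delta\zeta_g=g$. Put
$$\beta=\sup_{\|g\|=1}\mathcal M(\zeta_g),\qquad\operatorname{osc}^2=\sum_T\ell_T^2\|f-\pi_Tf\|_T^2.$$
We estimate the error of the computable function $u_h^\star=(u_h)_{\mathcal T}+(1-\pi)pu_h$.

**Theorem 7.** There is a constant $C$, depending only on $d$, $\varrho$, $\Omega$, and on $G$ if $\mathcal M=\mathcal B$, such that
$$\|u-u_h^\star\|\le C\big((\beta+\ell)\,\mathcal M(u)+\operatorname{osc}\big).$$
If $V_T\subset Q_T$ for all $T$, the term $\operatorname{osc}$ can be omitted.

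Enlarging $Q_T$ in this way adds no globally coupled unknowns.

*Proof.* Fix $g$ with $\|g\|=1$. Write $\zeta=\zeta_g$, and let $\zeta_h$ solve (5) with load $g$. Put $e=u_h-Iu$. Then
$$(g,e_{\mathcal T})=a_h(\zeta_h,e)=a_h(\zeta_h-I\zeta,e)+(f,\pi\zeta)-a_h(Iu,I\zeta).$$
Now use $(f,\zeta)=(\nabla u,\nabla\zeta)$, Lemma 2, and the orthogonality of $\Pi$ and $\pi$:
$$(g,e_{\mathcal T})=a_h(\zeta_h-I\zeta,e)+(\nabla_h(u-\Pi u),\nabla_h(\zeta-\Pi\zeta))-s_h(Iu,I\zeta)-(f-\pi f,\zeta-\pi\zeta).$$
By Theorem 4 and Lemma 3(ii), the first three terms are bounded by $C\beta\mathcal M(u)$. By (8), the last is bounded by $C\operatorname{osc}\|\nabla\zeta\|\le C\operatorname{osc}$.

If $V_T\subset Q_T$, then $\zeta-\pi\zeta=(1-\pi)(\zeta-\Pi\zeta)$, so (8) bounds the last term by $C\beta\operatorname{osc}$. Moreover $\operatorname{osc}\le\mathcal M(u)$, because $\Delta V_T\subset Q_T$.

Taking the supremum over $g$ bounds $\|e_{\mathcal T}\|$. Finally,
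$$u-u_h^\star=-e_{\mathcal T}+(1-\pi)(u-pu_h),$$
and by (8) the second term has norm at most $C\ell\mathcal E$. ∎

## 7. Corners and cracks

### 7.1 Optimal $L^2$ rates on slit polygons

Let $d=2$. A *corner* $c$ is a sector $\Sigma_c(R_0)=\{0<r<R_0,\ 0<\theta<\omega_c\}$ that is a connected component of $\Omega\cap B(x_c,R_0)$, with $\omega_c\in(0,2\pi]\setminus\{\pi\}$. Fix $R_0$ small enough that these sectors are disjoint.

With $Z=re^{i\theta}$ and $\alpha_c=\pi/\omega_c$, define for $j\ge1$
$$S_{c,j}=\begin{cases}\operatorname{Im}Z^{j\alpha_c}&\text{if }j\alpha_c\notin\mathbb N,\\ \operatorname{Im}(Z^{j\alpha_c}\log Z)&\text{if }j\alpha_c\in\mathbb N.\end{cases}$$
We use the classical decomposition [G2, Chapter 2], which includes cracks:
$$\zeta_g=\zeta_r+\sum_{\omega_c>\pi}\kappa_c\,\eta_cS_{c,1},\qquad\|\zeta_r\|_{H^2(\Omega)}+\sum_c|\kappa_c|\le C(\Omega)\|g\|.\tag{13}$$
Here $\eta_c$ is a smooth radial cutoff on $\Sigma_c(R_0)$ that equals $1$ for $r\le R_0/2$.

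**Corollary 8.** Fix $0<\gamma\le R_0/4$ and let $h\le R_0/4$. Suppose $S_{c,1}|_T\in W_T$ whenever $\omega_c>\pi$ and $T$ meets $\Sigma_c(\gamma)$. Under the hypotheses of Corollary 5(i), and for $f\in H^s(\mathcal T)$,
$$\|u-u_h^\star\|\le C(\Omega,\varrho,\gamma,s)\,\ell^{s+1}\big(|u_r|_{H^{s+1}(\mathcal T)}+|f|_{H^s(\mathcal T)}\big).$$
If $V_T\subset Q_T$ for all $T$, both the extra hypothesis on $f$ and the term containing $f$ can be omitted.

*Proof.* On cells meeting $\Sigma_c(\gamma)$ we have $\eta_cS_{c,1}=S_{c,1}\in W_T$. On all other cells, the second derivatives of $\eta_cS_{c,1}$ are bounded in terms of $\gamma$ and $\Omega$. So (13) and Corollary 5(i) with $s=1$ give $\beta\le C\ell$ for $\mathcal M=\mathcal A$.

Also $\operatorname{osc}\le C\ell^{s+1}|f|_{H^s(\mathcal T)}$ by (7). Now apply Theorem 7 and Corollary 5(i). ∎

### 7.2 Exponential convergence

For general analytic data, infinitely many singular functions occur at each corner. The enrichment must then grow with $k$. Theorem 4 permits this because its constant is independent of both.

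**Theorem 9.** Let $\Omega$ be a polygon, possibly with slits, and let $f$ be real-analytic near $\overline\Omega$. There is $h_0(\Omega,f)>0$ with the following property. Fix a mesh of Lipschitz cells with $h\le h_0$. Set
$$W_T=\operatorname{span}\{S_{c,j}|_T:j\alpha_c\le k+1\}\quad\text{if }T\subset\Sigma_c(R_0)\text{ and }x_c\in\overline T,$$
and $W_T=\{0\}$ on all other cells. Then there are $C,b>0$, independent of $k$, such that
$$\mathcal E\le Ce^{-bk}.$$
Each interior face carries at most $5(k+1)$ unknowns. Hence $\mathcal E\le C'e^{-b'n_{\rm dof}}$ for some $C',b'>0$, where $n_{\rm dof}$ is the number of face unknowns.

*Proof.* By Theorem 4(a), it suffices to find, for each cell and all large $k$, a function $w\in V_T$ with
$$\|\nabla(u-w)\|_{L^\infty(T)}+\|\Delta(u-w)\|_{L^\infty(T)}\le Ce^{-bk}.\tag{14}$$

*Cells not at a corner.* The function $u|_T$ extends analytically near every point of $\overline T$. At interior points of $\Omega$ this is analytic elliptic regularity. At a flat boundary point, subtract an analytic particular solution vanishing on the boundary line (Cauchy–Kovalevskaya), and use Schwarz reflection. These local extensions agree on small enough balls, so $u|_T$ is analytic near $\overline T$.

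A function analytic near a compact set $K\subset\mathbb R^d$ is approximated in $C^2(K)$ by polynomials of degree $k$ with geometrically decaying error. This is the Bernstein–Walsh–Siciak theorem [Si], applied on a polynomially convex complex neighbourhood of $K$, together with Cauchy's estimates. It gives (14).

*Cells at a corner.* Drop the index $c$. Let $Y$ be an analytic solution of $-\Delta Y=f$ near the corner that vanishes on the line $\operatorname{Im}Z=0$. Choose $R_1\le\min(R_0,1)$ such that its Taylor series converges absolutely on the closed polydisc of radius $R_1$. On the ray $\theta=\omega$ we have
$$Y=\sum_{n\ge1}b_nr^n,\qquad|b_n|\le CR_1^{-n}.$$

We lift these boundary values by divided differences, a known device for avoiding small denominators (see [CDDM]). Let $\nu_n$ be a nonnegative integer multiple of $\alpha$ nearest to $n$, and put
$$H_n=\frac{\operatorname{Im}(Z^n-Z^{\nu_n})}{\sin n\omega}\quad\text{if }\nu_n\ne n,\qquad H_n=\frac{\operatorname{Im}(Z^n\log Z)}{\omega\cos n\omega}\quad\text{if }\nu_n=n.$$
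Each $H_n$ is harmonic and has finite energy near the corner. It vanishes on $\theta=0$ and equals $r^n$ on $\theta=\omega$. It lies in $V_T$ when $n+\alpha/2\le k+1$.

Since $|n-\nu_n|\omega\le\pi/2$, we have $|\sin n\omega|\ge\frac2\pi|n-\nu_n|\omega$. In both cases, therefore,
$$H_n=\tau_n\operatorname{Im}\int_0^1Z^{\nu_n+t(n-\nu_n)}\log Z\,dt,\qquad|\tau_n|\le\frac\pi{2\omega}.$$
For $r\le1$ and $n\ge\alpha/2+2$, it follows that
$$|H_n|+|\nabla H_n|\le Cn\,r^{n-\alpha/2-2}.$$

Thus $\sum b_nH_n$ converges in $H^1(\Sigma(R_1/2))$. The function $u-Y+\sum b_nH_n$ is harmonic there, has finite energy, and vanishes on both sides of the sector. Separation of variables gives
$$u=Y-\sum_{n\ge1}b_nH_n+\sum_{j\ge1}a_j\operatorname{Im}Z^{j\alpha},\qquad|a_j|\le C(R_1/2)^{-j\alpha}.$$

Define $w\in V_T$ by truncating the Taylor series of $Y$ at degree $k+1$, the first sum at $n+\alpha/2\le k+1$, and the second sum at $j\alpha\le k+1$. On $\Sigma(R_1/4)$ the Taylor remainder decays geometrically in $C^2$. The other two remainders are harmonic and decay geometrically in $W^{1,\infty}$. This proves (14), with $h_0$ the minimum of $R_1/4$ over all corners.

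Finally, $\alpha_c\ge\frac12$ gives $\dim W_T\le2(k+1)$, and so $\dim\Lambda_F\le5(k+1)$. ∎

Exponential convergence from corner expansions is known for other kinds of methods, for example [BB]. For XHHO it had been observed numerically in [Y], on a solution with a single singular term.

### 7.3 Three-dimensional crack fronts

Along a straight edge, singular expansions consist of planar singular functions multiplied by unknown functions of the edge variable [G2]. No finite-dimensional enrichment fixed in advance contains all such terms. At a crack front, the approximation error will generally have a flux outside $L^2(F)$. Theorem 4(b) still applies.

**Corollary 10.** Let $\Omega=\Omega_2\times(0,1)$, where $\Omega_2$ is a polygon, possibly with slits. Let the mesh be $G$-graded with $h\le1$; it need not be a product mesh. Suppose
$$u=u_r+\sum_{m=1}^Mc_m(x_3)\,S_m(x_1,x_2),$$
where $u_r\in H^{k+2}(\Omega)$, $c_m\in H^{k+2}(0,1)$, and the known functions $S_m\in H^1(\Omega_2)$ satisfy $\Delta S_m\in L^2(\Omega_2)$.

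Let $\mathcal S_h$ be the space of $C^1$ splines of degree $k+3$ on a uniform grid of $(0,1)$ with step in $[h/2,h]$. Take
$$W_T=\operatorname{span}\{(qS_m)|_T:q\in\mathcal S_h,\ 1\le m\le M\}.$$
Then $\dim W_T$ is bounded independently of $h$, and
$$\mathcal E\le Ch^{k+1}\Big(|u_r|_{H^{k+2}(\Omega)}+\sum_m|c_m|_{H^{k+2}(0,1)}\Big).$$
The constant depends only on $\Omega$, $\varrho$, $G$, $k$ and the $S_m$.

*Proof.* Standard spline approximation gives $q_m\in\mathcal S_h$ such that $e_m=c_m-q_m$ satisfies
$$|e_m|_{H^j(0,1)}\le Ch^{k+2-j}|c_m|_{H^{k+2}(0,1)},\qquad j=0,1,2.$$
Since $\Delta(e_mS_m)=e_m''S_m+e_m\Delta S_m$, we obtain
$$\|\nabla(e_mS_m)\|+h\|\Delta(e_mS_m)\|\le Ch^{k+1}|c_m|_{H^{k+2}(0,1)}.$$

Let $w_r$ approximate $u_r$ cellwise as in (7), and put $w=w_r+\sum_mq_mS_m$. The functions $u_r$ and $q_mS_m$ lie in $H^1(\Omega)$ and have Laplacians in $L^2(\Omega)$, so they have no flux jumps. Hence $J_Fw=J_F(w_r-u_r)$.

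By (6) and (7), this jump term and the cell terms of $u_r-w_r$ contribute at most $Ch^{k+1}|u_r|_{H^{k+2}(\Omega)}$ to $\mathcal B(u)$. Theorem 4(b) gives the estimate. The dimension bound holds because the projection of each cell onto the $x_3$-axis meets at most three spline intervals. ∎
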